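\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Me}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Lt}{\mathbf{L}^2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Weak similarity through the shift]{Weak similarity of (log)-self-similar Markov semigroups through the unilateral shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

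\begin{document}

\begin{abstract}
Patie and Sarkar proved that the pseudo-differential operators attached to log-self-similar Markov processes are weakly similar to the log-Bessel operator, assuming a non-lattice condition and a bound on a ratio of Bernstein-gamma functions. We give a short proof that needs neither assumption. Each of these operators is intertwined with the generator of the unilateral shift by convolution with a positive measure, and the weak similarity operator is the quotient of two such convolutions. No asymptotic estimate of Bernstein-gamma functions is used. One application of It\^o's formula then gives the weak similarity of the semigroups, their spectral representation and a core, for all non-zero L\'evy-Khintchine exponents.
\end{abstract}

\maketitle

\section{Introduction}
A non-self-adjoint operator comes with no spectral theorem, but one can sometimes borrow the spectral resolution of a self-adjoint operator with which it is intertwined. Patie and Sarkar \cite{PS} do so for the pseudo-differential operators (PDO)
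\begin{equation}\label{eq:pdo}
\bm A^M[\bm\psi]f(\bm x)=(2\pi)^{-\frac d2}\int_{\R^d}e^{\ii\langle \bm x,\bm\xi\rangle}a(\bm x,\bm\xi)\F_f(\bm\xi)\,d\bm\xi,
\end{equation}
where $\F$ is the Fourier transform and
\[
a(\bm x,\bm\xi)=-\sum_{j=1}^d e^{-(M^{-1}\bm x)_j}\,\psi_j\big((M^\top\bm\xi)_j\big),
\]
with $M\in\mathrm{GL}_d(\R)$ and $\psi_1,\dots,\psi_d$ continuous negative definite functions. By Lamperti's representation \cite{Lam}, these operators describe linear images of the logarithms of $d$ independent positive self-similar Markov processes. The main theorem of \cite{PS}, Theorem~2.1 there, places them in the weak similarity orbit of the log-Bessel operator, which corresponds to $\psi_0(\xi)=\xi^2$ in each coordinate. The weak similarity operator $\Lambda_\psi$ is an explicit Fourier multiplier.

The proof in \cite{PS}, the only one we know of, moves contours across a strip on whose boundary the multiplier may be singular. It relies on Stirling-type estimates for Bernstein-gamma functions, the Phragm\'en-Lindel\"of principle, a non-lattice hypothesis and an auxiliary family of perturbed Bessel operators.

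Our strategy is to compare both operators with a third one, $B=-e^{-x}\frac{d}{dx}$. In the variable $r=e^x$ it generates the right shift on $\Lt(0,\infty)$. For every $\psi\not\equiv0$ we write down a positive measure whose convolution operator $K_\psi$ is bounded and satisfies
\begin{equation}\label{eq:idea}
A[\psi]K_\psi=K_\psi B\qquad\text{and}\qquad \Lambda_\psi K_{\psi_0}=K_\psi .
\end{equation}
The second relation is read off the multipliers. The first is checked by applying the two Wiener-Hopf factors of $\psi$ one after the other, each on a line interior to its own half-plane of analyticity, so that no boundary estimate arises. Using the first relation for both $\psi$ and $\psi_0$ gives the theorem:
\[
A[\psi_0]\ \xleftarrow{\quad K_{\psi_0}\quad}\ B\ \xrightarrow{\quad K_\psi\quad}\ A[\psi].
\]

The ingredients come from the theory of exponential functionals of L\'evy processes. Lemma~\ref{lem:BY} is the factorization of the exponential law due to Bertoin and Yor \cite{BY01}; see also Hirsch and Yor \cite{HY}. Up to a reflection, the multiplier of $K_\psi$ is the function whose recurrence equation was studied by Patie and Savov \cite[Theorem~2.1]{PSav}, who also obtained intertwinings between certain self-similar semigroups. When our measure is finite, it is a multiple of the law of minus the logarithm of an exponential functional, and its definition is the three-term factorization of Arista and Rivero \cite{AR}, which refines that of Pardo, Patie and Savov \cite{PPS}. In that case the intertwining with the shift expresses the Markov property of the lifetime. It is a dual form of the self-similar entrance laws of \cite{BY02,Riv}. Cancelling one Wiener-Hopf factor by its renewal measure is the idea behind Vigon's \emph{\'equation amicale invers\'ee} \cite{Vig}. Of these results we use only the first, and we include its proof. What we add is the reduction to \eqref{eq:idea} and its direct verification for all $\psi$.

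After fixing the notation, we state the results in Section~\ref{sec:main}. Section~\ref{sec:prelim} contains three short lemmas. The main theorem is proved in Section~\ref{sec:one} for $d=1$ and in Section~\ref{sec:multi} in general, where we also treat the semigroups. Section~\ref{sec:ex} gives examples.

\subsection{Notations and preliminaries}
\subsubsection{Function spaces, transforms and multipliers}\label{sss:mult}
Let $\mathbf e_M(\bm x)=e^{\langle M^{-1}\bm x,\bm 1\rangle}$. We write $\mathbf e$ when $M=\mathrm{Id}$, and $e$ when moreover $d=1$. The map $C_Mf=f\circ M^{-1}$ is a constant multiple of a unitary operator from $\Lt(\R^d,\mathbf e)$ onto $\Lt(\R^d,\mathbf e_M)$. Let $\C_b^n$ be the space of functions with bounded continuous derivatives of orders $0$ to $n$, and put
\[
\T=\{\chi\in\C^\infty(\R);\ e^{ax}\chi^{(n)}(x)\text{ is bounded for all }a\in\R,\ n\ge0\}.
\]
The operator $B\chi=-e^{-x}\chi'$ maps $\T$ into itself. For a function $f$ on $\R$, and likewise for a measure, set
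\[
\Me_f(s)=\int_\R e^{sx}f(x)\,dx=\sqrt{2\pi}\,\F_f(\ii s).
\]
This transform turns convolutions into products. The shifted Fourier transform of \cite{PS} is $\xi\mapsto(2\pi)^{-1/2}\Me_f(\frac12-\ii\xi)$, and it is unitary from $\Lt(\R,e)$ onto $\Lt(\R)$.

Given a continuous zero-free function $m$ on the line $\Re s=\frac12$, the \emph{operator with multiplier $m$} multiplies $\Me_f$ by $m$. Its domain consists of all $f\in\Lt(\R,e)$ for which the product is square integrable on the line. Being unitarily equivalent to a multiplication operator, it is closed, densely defined, injective and of dense range, and it is bounded if $m$ is. The same holds on $\Lt(\R^d,\mathbf e)$, with $d$ lines in place of one.

\subsubsection{Negative definite functions and Bernstein-gamma functions}
Let $\NN(\R)$ be the set of functions $\psi\not\equiv0$ of the form
\[
\psi(\xi)=q-\ii\mathtt b\xi+\sigma^2\xi^2+\int_\R\big(1-e^{\ii\xi y}+\ii\xi y\mathbf 1_{\{|y|\le1\}}\big)\mu(dy),
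\]
with $q\ge0$, $\mathtt b,\sigma\in\R$ and $\mu$ a L\'evy measure. The Wiener-Hopf factorization \cite[Chapter~VI]{Ber} reads
\begin{equation}\label{eq:WH}
\psi(\xi)=\phi_+(-\ii\xi)\phi_-(\ii\xi),\qquad \phi_\pm(z)=\phi_\pm(0)+\mathtt d_\pm z+\int_0^\infty(1-e^{-zy})\nu_\pm(dy).
\end{equation}
Here $\phi_\pm$ are non-zero Bernstein functions, the Laplace exponents of the ladder height subordinators. The Bernstein-gamma function of a Bernstein function $\phi\not\equiv0$ is by definition the Mellin transform $W_\phi(z)=\E[R_\phi^{z-1}]$, $\Re z>0$, of the positive random variable $R_\phi$ for which
\begin{equation}\label{eq:W}
W_\phi(z+1)=\phi(z)W_\phi(z),\qquad W_\phi(1)=1,
\end{equation}
see \cite{BY01,PSav}. For $0<\Re s<1$ we put
\begin{equation}\label{eq:k}
k_\psi(s)=\frac{W_{\phi_+}(s)\,\Gamma(1-s)}{W_{\phi_-}(1-s)} .
\end{equation}
For $\psi_0(\xi)=\xi^2$ we have $\phi_\pm(z)=z$ and $W_{\phi_\pm}=\Gamma$, so $k_{\psi_0}=\Gamma$.

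\subsubsection{The operators}
For $u\in\C_b^2(\R)$ let $A[\psi]u=e^{-x}L[\psi]u$, where
\[
L[\psi]u(x)=-qu(x)+\mathtt bu'(x)+\sigma^2u''(x)+\int_\R\big(u(x+y)-u(x)-yu'(x)\mathbf 1_{\{|y|\le1\}}\big)\mu(dy).
\]
On $\C^2_b(\R^d)$ let $\bm A[\bm\psi]=\sum_jA[\psi_j]$, the $j$-th term acting on $x_j$, and let $\bm A^M[\bm\psi]=C_M\bm A[\bm\psi]C_M^{-1}$. The last operator multiplies $e^{\ii\langle\bm x,\bm\xi\rangle}$ by $a(\bm x,\bm\xi)$, so it is the usual extension of \eqref{eq:pdo} from the Schwartz space to $\C_b^2$. Its domain in $\Lt(\R^d,\mathbf e_M)$ consists of those $u\in\C_b^2$ that lie in this space together with their image.

An extension is needed because $\Lambda_\psi f$ may fail to have a locally integrable Fourier transform, even under the hypotheses of \cite{PS}; see Section~\ref{ss:poisson}. The theorem can nevertheless be read with the Fourier integral itself, as we check in Remark~\ref{rem:fourier}.

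\subsection{The notion of weak similarity}
Following \cite{PS}, an operator $A_1$ is \emph{weakly similar} to $A_2$ if there are a closed, densely defined, injective operator $\Lambda$ with dense range and a subspace $\cD$ such that $A_1\Lambda=\Lambda A_2$ on $\cD$, both $\cD$ and $\Lambda(\cD)$ are dense, and
\begin{equation}\label{eq:dom}
\cD\subset\D(A_2)\cap\D(\Lambda),\qquad\Lambda(\cD)\subset\D(A_1),\qquad A_2(\cD)\subset\D(\Lambda).
\end{equation}
Here $\D$ denotes the domain. The orbit $\mathrm{WS}_{\mathscr A}(A_2)$ is the set of members of a class $\mathscr A$ that are weakly similar to $A_2$.

\subsection{Standing assumptions}
We assume only that $\bm\psi=(\psi_1,\dots,\psi_d)\in\NN(\R)^d$. For comparison, let $\NN_+(\R)$ be the set of $\psi\in\NN(\R)$ such that
\begin{equation}\label{eq:N+}
\liminf_{|\xi|\to\infty}|\xi|^p|\phi_+(\ii\xi)|>0\ \text{ for some }p>0,\qquad \frac{W_{\phi_+}(\frac12+\ii\xi)}{W_{\phi_-}(\frac12+\ii\xi)}=\mathrm O(1).
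\end{equation}
In \cite{PS}, each $\psi_j$ or its conjugate is required to lie in $\NN_+(\R)$.

\section{Main results}\label{sec:main}
\subsection{The weak similarity orbit of the log-Bessel operator}
As in \cite{PS}, let $\cD(\R)$ be the space of $f\in\Lt(\R,e)$ such that $\F_f$ is entire and, for every compact $C\subset\R$, there is $\epsilon>0$ with
\begin{equation}\label{eq:decay}
\sup_{a\in C}|\F_f(\xi+\ii a)|=\mathrm O\big(e^{-(\frac\pi2+\epsilon)|\xi|}\big).
\end{equation}
Let $\cD(\R^d)$ be its $d$-fold algebraic tensor product, and let $\bm\psi_0=(\psi_0,\dots,\psi_0)$. Denote by $\bm\Lambda_{\bm\psi}$ the operator with multiplier
\begin{equation}\label{eq:m}
\prod_{j=1}^d\frac{k_{\psi_j}(s_j)}{\Gamma(s_j)}=\prod_{j=1}^d\frac{W_{\phi_{+,j}}(\frac12-\ii\xi_j)}{W_{\phi_{-,j}}(\frac12+\ii\xi_j)}\,\frac{\Gamma(\frac12+\ii\xi_j)}{\Gamma(\frac12-\ii\xi_j)},\qquad s_j=\tfrac12-\ii\xi_j,
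\end{equation}
and put $\bm\Lambda_{\bm\psi,M}=C_M\bm\Lambda_{\bm\psi}$.

\begin{thm}\label{thm:main}
For all $\bm\psi\in\NN(\R)^d$ and $M\in\mathrm{GL}_d(\R)$, the operator $\bm A^M[\bm\psi]$ is weakly similar to $\bm A[\bm\psi_0]$, with $\Lambda=\bm\Lambda_{\bm\psi,M}$ and $\cD=\cD(\R^d)$. In particular,
\begin{equation}\label{eq:main}
\bm A^M[\bm\psi]\bm\Lambda_{\bm\psi,M}=\bm\Lambda_{\bm\psi,M}\bm A[\bm\psi_0]\quad\text{on }\cD(\R^d),
\end{equation}
and $\mathrm{WS}_{\mathscr A_M}(\bm A[\bm\psi_0])=\mathscr A_M$ for $\mathscr A_M=\{\bm A^M[\bm\psi];\ \bm\psi\in\NN(\R)^d\}$. If $\bm\psi\in\NN_+(\R)^d$, then $\bm\Lambda_{\bm\psi,M}$ is bounded from $\Lt(\R^d,\mathbf e)$ to $\Lt(\R^d,\mathbf e_M)$.
\end{thm}
The proof is given in Sections~\ref{sec:one} and~\ref{ss:multi}.

\begin{rem}
This contains \cite[Theorem~2.1]{PS}. The change of variables is printed there as $\bm x\mapsto M\bm x$. The symbol and the weight require $M^{-1}$, which is also what \cite[Section~5]{PS} uses.
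\end{rem}

\subsection{The semigroups and their spectral representation}\label{ss:sg}
Let $Z$ be the unkilled L\'evy process with exponent $\psi-q$, started from $x$ under $\mathbb P_x$. The log-self-similar semigroup of \cite{Lam} is
\[
P_t[\psi]f(x)=\E_x\big[e^{-q\gamma_t}f(Z_{\gamma_t});\ \gamma_t<\infty\big],\quad \gamma_t=\inf\{r;\ \tau_r>t\},\quad \tau_r=\int_0^re^{Z_w}dw .
\]
It is classical that $P[\psi]$ and $P[\overline\psi]$ are in duality with respect to $e^xdx$, because duality survives a time change \cite{Wal}, \cite[Lemma~2]{BY02}. They therefore act on $\Lt(\R,e)$ as mutually adjoint positive $\mathcal C_0$-contraction semigroups. Two cases are deterministic. The exponent $\psi\equiv1$ gives multiplication by $e^{-te^{-x}}$, and $\psi(\xi)=\ii\xi$ gives the shift
\[
S_tf(x)=f\big(\ln(e^x-t)\big)\mathbf 1_{\{e^x>t\}} .
\]
Let $K_\psi$ be the operator with multiplier $k_\psi$. We write $\bm P_t[\bm\psi]$, $\bm S_t$ and $\bm K_{\bm\psi}$ for the tensor products over the $d$ coordinates, and $\bm P^M_t[\bm\psi]=C_M\bm P_t[\bm\psi]C_M^{-1}$.

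\begin{thm}\label{thm:sg}
Let $\bm\psi,\bm\psi'\in\NN(\R)^d$, $M\in\mathrm{GL}_d(\R)$ and $t\ge0$.
\begin{enumerate}
\item The operator $\bm K_{\bm\psi}$ is bounded, positivity-preserving, injective and of dense range, and $\bm P_t[\bm\psi]\bm K_{\bm\psi}=\bm K_{\bm\psi}\bm S_t$ on $\Lt(\R^d,\mathbf e)$.
\item The generator of $\bm P^M[\bm\psi]$ is the closure of $\big(\bm A^M[\bm\psi],\,C_M\bm K_{\bm\psi}(\T^{\otimes d})\big)$.
\item Let $\bm\Lambda$ be the operator with multiplier $\prod_jk_{\psi_j}(s_j)/k_{\psi'_j}(s_j)$. Then $\D(\bm\Lambda)$ is invariant under $\bm P_t[\bm\psi']$, and
\[
\bm P^M_t[\bm\psi]\,C_M\bm\Lambda=C_M\bm\Lambda\,\bm P_t[\bm\psi']\quad\text{on }\D(\bm\Lambda).
\]
\end{enumerate}
\end{thm}
The proof is given in Section~\ref{ss:pfsg}.

\begin{rem}
For $\bm\psi'=\bm\psi_0$, item (3) is the weak similarity of semigroups in \cite[Theorem~2.2(3)]{PS}. For $\bm\psi'\equiv(1,\dots,1)$ the multiplier is $\prod_jW_{\phi_{+,j}}(s_j)/W_{\phi_{-,j}}(1-s_j)$. Writing $\bm H=C_M\bm\Lambda$ in this case, we obtain the spectral representation of \cite[Theorem~2.4]{PS},
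\[
\bm P^M_t[\bm\psi]=\bm H\,e^{-t\sum_je^{-x_j}}\,\bm H^{-1}\quad\text{on the range of }\bm H .
\]
Both now hold without \eqref{eq:N+}.
\end{rem}

\begin{rem}
The core in item (2) is not the set $\Lambda_\psi(\C_c^\infty(\R))$ proposed in \cite[Theorem~2.2]{PS}, which is too small when $\psi=\psi_0$. Indeed, if $\mathsf K_0$ is Macdonald's function, then $w(x)=\mathsf K_0(2e^{x/2})$ belongs to $\Lt(\R,e)$ and solves $w''=e^xw$. Hence $w$ is orthogonal to $(1-A[\psi_0])\C_c^\infty(\R)$.
\end{rem}

\section{Preliminaries and auxiliary results}\label{sec:prelim}
\subsection{The factorization of the exponential law}
Let $\eta$ be a subordinator with Laplace exponent $\phi\not\equiv0$ and lifetime $\zeta\le\infty$, and let $I_\phi=\int_0^\zeta e^{-\eta_t}dt$.

\begin{lem}[Bertoin and Yor]\label{lem:BY}
For $\Re z>0$ we have $W_\phi(z)\,\E[I_\phi^{z-1}]=\Gamma(z)$. In particular $W_\phi$ has no zero in this half-plane.
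\end{lem}
\begin{proof}
Since $\E[I_\phi]=1/\phi(1)$, we have $0<I_\phi<\infty$ a.s. Let $z>0$ and $J_t=\int_t^\zeta e^{-\eta_r}dr$. Then $I_\phi^z=z\int_0^\zeta J_t^{z-1}e^{-\eta_t}dt$. Given the past at a time $t<\zeta$, the variable $e^{\eta_t}J_t$ has the law of $I_\phi$. Taking expectations gives
\[
\E[I_\phi^z]=\frac z{\phi(z)}\,\E[I_\phi^{z-1}].
\]
This shows that the integer moments are finite, and then that all moments of order greater than $-1$ are. By \eqref{eq:W}, the function $G(z)=W_\phi(z)\E[I_\phi^{z-1}]$ satisfies $G(z+1)=zG(z)$ and $G(1)=1$. It is log-convex on $(0,\infty)$ by H\"older's inequality. The Bohr-Mollerup theorem and analytic continuation give $G=\Gamma$.
\end{proof}

\subsection{The convolution kernel}
Fix $\psi\in\NN(\R)$. Let $\rho$ be the law of $\ln(R_{\phi_+}/I_{\phi_-})$, the two variables being independent. With $\eta$ a subordinator of exponent $\phi_+$, define
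\[
U(dy)=\int_0^\infty\mathbb P(-\eta_t\in dy,\ t<\zeta)\,dt,\qquad \kappa=U*\rho .
\]
We have $\Me_U(s)=1/\phi_+(s)$ for $\Re s>0$. So Lemma~\ref{lem:BY} and \eqref{eq:W} give the absolutely convergent transforms
\begin{align}
\Me_\rho(s)&=\frac{W_{\phi_+}(1+s)\,\Gamma(1-s)}{W_{\phi_-}(1-s)}, && -1<\Re s<1,\label{eq:rho}\\
\Me_\kappa(s)&=\frac{\Me_\rho(s)}{\phi_+(s)}=k_\psi(s), && 0<\Re s<1.\label{eq:kappa}
\end{align}
The total mass of $\kappa$ is $1/\phi_+(0)\in(0,\infty]$.

\begin{lem}\label{lem:K}
The operator $K_\psi$ is bounded on $\Lt(\R,e)$, is given by $K_\psi f=\kappa*f$, and maps $\T$ into $\C_b^\infty(\R)$. Moreover $\sup_x\kappa([x-1,x])<\infty$.
\end{lem}
\begin{proof}
The measure $e^{x/2}\kappa(dx)$ is finite, so the first two claims follow from Young's inequality and \eqref{eq:kappa}. The strong Markov property at the entrance time of $-\eta$ in $[x-1,x]$ gives
\[
U([x-1,x])\le U([-1,0])\le e\,\Me_U(1)<\infty .
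\]
As $\rho$ is a probability measure, $\kappa$ obeys the same bound. Hence $\kappa*\chi$ is smooth for $\chi\in\T$, with bounded derivatives $\kappa*\chi^{(n)}$.
\end{proof}

\subsection{The Wiener-Hopf factors as operators}
For $u\in\C_b^\infty(\R)$ let
\[
L_\pm u(x)=-\phi_\pm(0)u(x)\pm\mathtt d_\pm u'(x)+\int_0^\infty\big(u(x\pm y)-u(x)\big)\nu_\pm(dy).
\]
\begin{lem}\label{lem:WH}
Let $u\in\C_b^\infty(\R)$. Then $L[\psi]u=-L_-L_+u$. For either sign, if $e^{\pm x/2}u$ and $e^{\pm x/2}u'$ are integrable, then so is $e^{\pm x/2}L_\pm u$, and
\begin{equation}\label{eq:Lpm}
\Me_{L_\pm u}(s)=-\phi_\pm(\pm s)\,\Me_u(s),\qquad\Re s=\pm\tfrac12 .
\end{equation}
\end{lem}
\begin{proof}
The operators $L[\psi]$, $L_+$ and $L_-$ multiply $e^{\ii\xi x}$ by $-\psi(\xi)$, $-\phi_+(-\ii\xi)$ and $-\phi_-(\ii\xi)$ respectively. So \eqref{eq:WH} and Fourier inversion give the first identity on $\C_c^\infty(\R)$. All three operators commute with differentiation. By dominated convergence, they preserve bounded pointwise convergence of a sequence together with each of its derivatives. It remains to approximate $u$ by $\theta(\cdot/n)u$, where $\theta\in\C_c^\infty(\R)$ equals $1$ near $0$.

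In $\mathbf L^1(e^{\pm x/2}dx)$ we have $\|u(\cdot\pm y)-u\|\le\min(2\|u\|,y\|u'\|)$ for $y>0$. Thus Fubini's theorem applies, and \eqref{eq:Lpm} follows from $\Me_{u(\cdot\pm y)}(s)=e^{\mp sy}\Me_u(s)$ and $\Me_{u'}(s)=-s\Me_u(s)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the one-dimensional case}\label{sec:one}
\subsection{Intertwining with the generator of the shift}
\begin{prop}\label{prop:key}
For all $\psi\in\NN(\R)$ and $\chi\in\T$ we have $K_\psi\chi\in\D(A[\psi])$ and
\[
A[\psi]K_\psi\chi=K_\psi B\chi .
\]
\end{prop}
\begin{proof}
Put $u=\kappa*\chi$ and $v=\rho*\chi$. Both lie in $\C_b^\infty(\R)$. Since $\Me_\kappa(\frac12)$ and $\Me_\rho(-\frac12)$ are finite, \eqref{eq:Lpm} applies to $u$ with the upper sign and to $v$ with the lower sign.

On the line $\Re s=\frac12$, \eqref{eq:kappa} gives $\Me_{L_+u}=-\phi_+k_\psi\Me_\chi=-\Me_v$. Therefore
\[
L_+u=-v .
\]
On the line $\Re s=-\frac12$ we have $W_{\phi_-}(1-s)=\phi_-(-s)W_{\phi_-}(-s)$ and $\Gamma(1-s)=-s\Gamma(-s)$. Also $\Me_{B\chi}(s+1)=s\Me_\chi(s)$, by integration by parts. So \eqref{eq:rho} gives
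\[
\Me_{L_-v}(s)=-\phi_-(-s)\Me_\rho(s)\Me_\chi(s)=\frac{W_{\phi_+}(1+s)\Gamma(-s)}{W_{\phi_-}(-s)}\,s\Me_\chi(s)=k_\psi(s+1)\Me_{B\chi}(s+1).
\]
The right-hand side is the transform of $e^xK_\psi B\chi$. Therefore
\[
L_-v=e^xK_\psi B\chi .
\]
Both identities hold at every point, by continuity. Lemma~\ref{lem:WH} now yields
\[
A[\psi]u=-e^{-x}L_-L_+u=e^{-x}L_-v=K_\psi B\chi\in\Lt(\R,e).\qedhere
\]
\end{proof}

\subsection{Conclusion}\label{ss:concl}
We first claim that
\begin{equation}\label{eq:DT}
\cD(\R)\subset K_{\psi_0}(\T).
\end{equation}
Let $f\in\cD(\R)$. By Stirling's formula, $|1/\Gamma(s)|\le c(1+|s|)^ce^{\frac\pi2|\Im s|}$ in each vertical strip, for some $c>0$. By \eqref{eq:decay}, the entire function $\Me_f/\Gamma$ then decays exponentially in each vertical strip. Cauchy's theorem shows that
\[
\chi(x)=\frac1{2\pi\ii}\int_{\Re s=a}e^{-sx}\,\frac{\Me_f(s)}{\Gamma(s)}\,ds
\]
does not depend on $a\in\R$. Differentiating under the integral, we see that $\chi\in\T$. By Fourier inversion $\Gamma\Me_\chi=\Me_f$, that is, $K_{\psi_0}\chi=f$. This proves \eqref{eq:DT}.

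The multiplier of $\Lambda_\psi$ is $k_\psi/k_{\psi_0}$, and $k_\psi$ is bounded on $\Re s=\frac12$. Hence the range of $K_{\psi_0}$ lies in $\D(\Lambda_\psi)$, and $\Lambda_\psi K_{\psi_0}=K_\psi$. For $f=K_{\psi_0}\chi$ with $\chi\in\T$, Proposition~\ref{prop:key}, applied to $\psi$ and then to $\psi_0$, gives
\begin{equation}\label{eq:chain}
A[\psi]\Lambda_\psi f=A[\psi]K_\psi\chi=K_\psi B\chi=\Lambda_\psi K_{\psi_0}B\chi=\Lambda_\psi A[\psi_0]f .
\end{equation}
Each operator here acts on an element of its domain, so \eqref{eq:dom} holds as well.

By Lemma~\ref{lem:BY} the multiplier \eqref{eq:m} is continuous and zero-free. Thus $\Lambda_\psi$ is closed, densely defined, injective and of dense range. If $\psi\in\NN_+(\R)$ it is bounded, because its multiplier has the same modulus as the ratio in \eqref{eq:N+}.

Finally, $\cD(\R)$ contains all translates of $g(x)=e^{-x^2}$, and $\Lambda_\psi(\cD(\R))$ contains all translates of $\Lambda_\psi g$. The transforms of $g$ and $\Lambda_\psi g$ have no zero on $\Re s=\frac12$. Wiener's theorem says that the translates of a function in $\Lt(\R)$ span a dense subspace if its Fourier transform is a.e.\ non-zero. Applied to $e^{x/2}g$ and $e^{x/2}\Lambda_\psi g$, it shows that both spaces are dense in $\Lt(\R,e)$. This proves Theorem~\ref{thm:main} for $d=1$ and $M=\mathrm{Id}$.\qed

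\begin{rem}\label{rem:fourier}
Let us check that the Fourier integral \eqref{eq:pdo} also computes $A[\psi]u$ for $u=K_\psi\chi$, $\chi\in\T$. The zero set $\mathcal Z$ of $\xi\mapsto\phi_+(-\ii\xi)$ is empty or a proper closed subgroup of $\R$, so it is discrete. As $a\downarrow0$, $e^{ax}u$ tends to $u$ as a tempered distribution, since $u$ is bounded and $e^{x/2}u$ is integrable. Its Fourier transform $(2\pi)^{-1/2}\Me_v(a-\ii\xi)/\phi_+(a-\ii\xi)$ converges locally uniformly outside $\mathcal Z$. Hence, outside $\mathcal Z$, the distribution $\F_u$ is the continuous function $\F_v(\xi)/\phi_+(-\ii\xi)$. Therefore $\psi(\xi)\F_u(\xi)=\phi_-(\ii\xi)\F_v(\xi)$ a.e. This function decreases rapidly, and
\[
-\frac{e^{-x}}{\sqrt{2\pi}}\int_\R e^{\ii x\xi}\psi(\xi)\F_u(\xi)\,d\xi=e^{-x}L_-v(x)=A[\psi]u(x),
\]
with an absolutely convergent integral. On a product of $d$ such functions, the $j$-th term of the symbol acts by this integral in $x_j$ and by Fourier inversion in the other variables.
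\end{rem}

\section{The multidimensional case and the semigroups}\label{sec:multi}
\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:multi}
If $g_j\in\D(\Lambda_{\psi_j})$ for each $j$, then $\otimes_jg_j\in\D(\bm\Lambda_{\bm\psi})$ and $\bm\Lambda_{\bm\psi}(\otimes_jg_j)=\otimes_j\Lambda_{\psi_j}g_j$. So for $f=\otimes_jf_j$ with $f_j\in\cD(\R)$, \eqref{eq:chain} gives
\[
\bm A[\bm\psi]\bm\Lambda_{\bm\psi}f=\sum_{j=1}^d\Lambda_{\psi_1}f_1\otimes\dots\otimes\Lambda_{\psi_j}A[\psi_0]f_j\otimes\dots\otimes\Lambda_{\psi_d}f_d=\bm\Lambda_{\bm\psi}\bm A[\bm\psi_0]f,
\]
together with the inclusions \eqref{eq:dom}. Linearity extends this to $\cD(\R^d)$. This space and its image are tensor products of dense subspaces, hence dense. The required properties of $\bm\Lambda_{\bm\psi}$, including boundedness for $\bm\psi\in\NN_+(\R)^d$, are read off \eqref{eq:m} as before. Composing on the left with the isomorphism $C_M$ gives the theorem for every $M$.\qed

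\subsection{Proof of Theorem~\ref{thm:sg}}\label{ss:pfsg}
After conjugation by $C_M$ we may assume $M=\mathrm{Id}$.

\subsubsection{Proof of item (1)}
The properties of $\bm K_{\bm\psi}$ follow from Lemma~\ref{lem:K} and Section~\ref{sss:mult}. All operators in the identity are bounded tensor products, so it suffices to prove it for $d=1$, on a function $\chi\in\C_c^\infty(\R)$.

Put $u(t,x)=(\kappa*S_t\chi)(x)$. For $t$ in a bounded interval, $S_t\chi(x)$ is smooth in $(t,x)$, is supported in a fixed compact set, and satisfies $\partial_tS_t\chi=BS_t\chi$. By Lemma~\ref{lem:K}, $u$ and its derivatives are bounded for such $t$. By Proposition~\ref{prop:key},
\[
e^x\partial_tu=L[\psi]u .
\]
Fix $t>0$ and let $X_r=e^{-qr}u(t-\tau_r,Z_r)$ for $r\le\gamma_t$. Since $Z$ has generator $L[\psi]+q$ and $d\tau_r=e^{Z_r}dr$, It\^o's formula shows that $X_{r\wedge\gamma_t}$ is a local martingale. It is bounded, hence a martingale.

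We claim that $X_r\to0$ a.s.\ on $\{\gamma_t=\infty\}=\{\tau_\infty\le t\}$. This is clear if $q>0$. If $q=0$ and the event has positive probability, then $Z$ drifts to $-\infty$ \cite[Theorem~1]{BY05}. Its ascending ladder height process is then killed, which means $\phi_+(0)>0$. So $\kappa$ is finite, and $\sup_{t'\le t}|u(t',x)|\to0$ as $x\to-\infty$. This proves the claim. Letting $r\to\infty$, we obtain
\[
K_\psi S_t\chi(x)=\E_x[X_0]=\E_x\big[e^{-q\gamma_t}u(0,Z_{\gamma_t});\ \gamma_t<\infty\big]=P_t[\psi]K_\psi\chi(x).
\]

\subsubsection{Proof of item (2)}
In the variable $r=e^x$, the space $\T$ consists of the Schwartz functions that vanish on $(-\infty,0]$, and $S_t$ is translation by $t$. Thus $\T^{\otimes d}$ is dense, invariant under $\bm S$, and contained in the domain of its generator, which acts on it as the sum of $d$ copies of $B$. By item (1), $\bm K_{\bm\psi}(\T^{\otimes d})$ is dense, invariant under $\bm P[\bm\psi]$, and contained in the domain of its generator. By Proposition~\ref{prop:key}, that generator equals $\bm A[\bm\psi]$ there. A dense invariant subspace of the domain is a core \cite[Proposition~II.1.7]{EN}.

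\subsubsection{Proof of item (3)}
Comparing multipliers gives $\bm\Lambda\bm K_{\bm\psi'}=\bm K_{\bm\psi}$ on $\Lt(\R^d,\mathbf e)$. If $f=\bm K_{\bm\psi'}\chi$, item (1) shows that $\bm P_t[\bm\psi']f=\bm K_{\bm\psi'}\bm S_t\chi\in\D(\bm\Lambda)$ and
\[
\bm\Lambda\bm P_t[\bm\psi']f=\bm K_{\bm\psi}\bm S_t\chi=\bm P_t[\bm\psi]\bm\Lambda f .
\]
For general $f\in\D(\bm\Lambda)$, define $f_n$ by truncating the shifted Fourier transform of $f$ to $[-n,n]^d$. Then $f_n$ lies in the range of $\bm K_{\bm\psi'}$, whose multiplier is continuous and zero-free. Moreover $f_n\to f$ and $\bm\Lambda f_n\to\bm\Lambda f$. Since $\bm\Lambda$ is closed and the semigroups are bounded, both assertions pass to the limit.\qed

\section{Examples}\label{sec:ex}
\subsection{Three classical transforms}
In the variable $r=e^x$, the operators $K_\psi$ include the Laplace and Stieltjes transforms:
\[
\renewcommand{\arraystretch}{1.5}
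\begin{array}{c|c|c|c}
\psi(\xi)&(\phi_+(z),\phi_-(z))&k_\psi(s)&K_\psi g(r)\\\hline
\xi^2&(z,z)&\Gamma(s)&\int_0^\infty\beta^{-1}e^{-r/\beta}g(\beta)\,d\beta\\
-\ii\xi&(z,1)&\Gamma(s)\Gamma(1-s)&\int_0^\infty(r+\beta)^{-1}g(\beta)\,d\beta\\
1&(1,1)&\Gamma(1-s)&\int_0^\infty r^{-1}e^{-\beta/r}g(\beta)\,d\beta
\end{array}
\]
Here $A[\psi]$ is $r\partial_r^2+\partial_r$, $\partial_r$ and multiplication by $-1/r$ respectively. In each row, Proposition~\ref{prop:key} says that the integral kernel $p(r,\beta)$ solves $\partial_\beta p=A[\psi]p$.

\subsection{A lattice example}\label{ss:poisson}
Let $\psi(\xi)=1-e^{\ii\xi}$, the exponent of the Poisson process. Then $\phi_+(z)=1-e^{-z}$, $\phi_-\equiv1$ and
\[
W_{\phi_+}(z)=\prod_{n\ge0}\frac{1-e^{-n-1}}{1-e^{-n-z}} .
\]
This function is $2\pi\ii$-periodic and zero-free, so $\overline\psi\in\NN_+(\R)$ and the hypotheses of \cite{PS} are met. For a Gaussian $f$, Remark~\ref{rem:fourier} shows that the Fourier transform of $\Lambda_\psi f$ has a pole at every non-zero multiple of $2\pi$. These poles come from the renewal measure $U=\sum_{n\ge0}\delta_{-n}$. The identity $L_+u=-v$ removes them, which is why the proof needs no non-lattice condition.

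\end{document}
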